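\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\Av}{Av}

\newcommand{\gm}{\gamma}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathfrak a}

\begin{document}

\title{Arthur's $\Phi$-Function on the Whole Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a maximal torus of a connected real reductive group with discrete series, and let $M$ be the centralizer of its split part. Spallone evaluated Arthur's function $\Phi_M(\gm,\Theta^E)$, for the stable character $\Theta^E$, when $\gm$ lies in the maximal elliptic subtorus of $T$. We extend his formula to every $\gm\in T(\R)$ and to each individual discrete series character. In the stable case each term acquires a positive definite factor with values in $(0,1]$. We deduce that $\sum_{\pi\in\Pi}|D^G(\gm)|^{\half}|\Theta_\pi(\gm)|\le |W|$ for every tempered $L$-packet $\Pi$ of every connected real reductive group. This constant is optimal for all split groups.
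\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive $\R$-group with discrete series. Fix a maximal torus $T$ of $G$, with maximal split subtorus $A$ and maximal compact subtorus $T_c$. Let $M$ and $L$ be the centralizers of $A$ and $T_c$. We denote the root systems of $T$ in $G,M,L$ by $R,R_M,R_L$, and their Weyl groups by $W,W_M,W_L$. Thus $R_M$ consists of the imaginary roots and $R_L$ of the real roots. Choose a real parabolic subgroup $P=MN$ and a complex Borel subgroup $B$ with $T\subseteq B\subseteq P$. These give positive roots $R^+$, with half sum $\rho$.

Let $E$ be the irreducible algebraic representation of $G(\CC)$ with highest weight $\lambda$, and let $\Pi_E$ be the discrete series packet with the infinitesimal and central characters of $E$. Put
\[ \Theta^E=(-1)^{q(G)}\sum_{\pi\in\Pi_E}\Theta_\pi,\qquad
D^G_M(\gm)=\det(1-\Ad(\gm);\Lie(G)/\Lie(M)), \]
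where $2q(G)$ is the dimension of the symmetric space of $G_{\mathrm{der}}$. For a virtual character $\Theta$, write $\Phi_M(\gm,\Theta)=|D^G_M(\gm)|^{\half}\Theta(\gm)$ for regular $\gm\in T(\R)$, and extend by continuity where possible. By Arthur and Shelstad \cite{A}, $\Phi_M(\cdot,\Theta^E)$ extends to all of $T(\R)$. Spallone \cite[Theorem 1]{Sp} proved that on the maximal elliptic subtorus $T_e(\R)$,
\begin{equation}\label{spallone}
\Phi_M(\gm,\Theta^E)=(-1)^{q(L)}\,|W_L|\sum_{\omega\in W^{LM}}\varepsilon(\omega)\tr(\gm;V^M_{\omega\cdot\lambda}).
\end{equation}
Here $\varepsilon$ is the sign character, $\omega\cdot\lambda=\omega(\lambda+\rho)-\rho$, and $V^M_\nu$ is the irreducible representation of $M$ with highest weight $\nu$. The set $W^{LM}$ consists of the $\omega\in W$ with $\omega^{-1}(R_L^+\cup R_M^+)\subseteq R^+$. In this paper we remove both the restriction on $\gm$ and the restriction to the stable character.

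\bigskip

Let $\II=\Lie(A(\R))\cap\Lie(G_{\mathrm{der}}(\R))$, identified with its dual by the Killing form. Each $\gm\in T(\R)$ is uniquely
\[ \gm=t\exp(x),\qquad x\in\II,\quad |\alpha(t)|=1\text{ for all }\alpha\in R. \]
Let $L_t$ be the connected centralizer of $t$ in $L$. It has root system $R_t=\{\alpha\in R_L:\alpha(t)=1\}$ and Weyl group $W_t$, and it depends only on the component of $T(\R)$ containing $\gm$. Call $t$ \emph{admissible} if some element of $W_t$ acts on $\II$ by $-1$. In that case $q(L_t)=(|R_t^+|+\dim\II)/2$. Put
\[ W^{tM}=\{\omega\in W:\omega^{-1}(R_t^+\cup R_M^+)\subseteq R^+\},\qquad \Lambda_w=w(\lambda+\rho)|_{\II}. \]

Our formulas involve one special function. Let $\Sigma$ be a root system spanning a Euclidean space $X$ of dimension $r$, with $-1\in W(\Sigma)$, and let $\mu\in X$ be regular. Start a standard Brownian motion in $X_0=X$ at $\mu$, and run it for the time $\tau_1$ that it takes to reach a root hyperplane $X_1$. From the point reached, run a new Brownian motion inside $X_1$, for the time $\tau_2$ that it takes to reach a root hyperplane $X_2$ of $\Sigma\cap X_1$. Continue down to $X_r=0$. Write $x_Y$ for the orthogonal projection of $x$ to a subspace $Y$, and $\Av$ for the average over a finite set. Define, for all $x\in X$,
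\begin{equation}\label{phi}
\VV_\mu(x)=\sum_{j=1}^r\tau_j\,|x_{X_{j-1}}|^2,\qquad
\varphi_\Sigma(x,\mu)=\Av_{v\in W(\Sigma)}\EE\big[e^{-\VV_\mu(vx)/2}\big].
\end{equation}
As a function of $x$ this is a mixture of Gaussians. So it is continuous and positive definite, it decreases strictly along rays, and
\[ 0<\varphi_\Sigma(x,\mu)\le 1,\quad\text{with equality exactly when }x=0. \]
It is an elementary function; for instance $\varphi_{A_1}(x,\mu)=e^{-|(x,\mu)|}$. A finite expression, valid for all $x$, is given in \eqref{twostr}.

\begin{thm}\label{stable}
Let $\gm=t\exp(x)$ be any element of $T(\R)$. If $t$ is admissible, then
\[ \Phi_M(\gm,\Theta^E)=(-1)^{q(L_t)}\,|W_t|\sum_{\omega\in W^{tM}}\varepsilon(\omega)\tr(t;V^M_{\omega\cdot\lambda})\,\varphi_{R_t}(x,\Lambda_\omega). \]
Otherwise $\Phi_M(\gm,\Theta^E)=0$.
\end{thm}

For $\gm\in T_e(\R)$ we have $x=0$ and $L_t=L$, and this is \eqref{spallone}.

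\bigskip

Now let $\pi\in\Pi_E$, and let $t$ be admissible. Choose $c\in L_t(\CC)$ so that $S=cTc^{-1}$ is an elliptic maximal torus defined over $\R$ (see section 3). Transport roots and weights to $S$ by $c$. Harish-Chandra's formula on $S(\R)$ reads
\[ (-1)^{q(G)}\Theta_\pi=\prod_{\alpha\in R^+}(1-\alpha^{-1})^{-1}\sum_{w\in\Omega_\pi}\varepsilon(w)\,(w\cdot\lambda), \]
where $\Omega_\pi\subseteq W$ is a coset of the real Weyl group of $S$. These cosets partition $W$.

Let $Q$ be the root lattice of $\Sigma=R_t$. Let $g_c:Q\to\{\pm1\}$ be the homomorphism which is $1$ on the roots that become compact on $S$, and $-1$ on the others. Let $d_t$ be the size of its $W_t$-orbit. For $\kappa\in Q$ put $\Sigma^\kappa=\{\alpha\in\Sigma:(\kappa,\alpha^\vee)\in2\ZZ\}$. Write $\hgt_\mu(\kappa)$ for the height of $\kappa$ relative to the roots positive on $\mu$. For $g\in\Hom(Q,\{\pm1\})$ define
\begin{equation}\label{psi}
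\psi(g;x,\mu)=\Av_{\kappa\in Q/2Q}\ \Av_{v\in W(\Sigma)}\ g(\kappa)(-1)^{\hgt_\mu(\kappa)}\,\varphi_{\Sigma^\kappa}(vx,\mu).
\end{equation}
Finally, let $\sgn(\mu)$ be the sign of $\prod_{\alpha\in R_t^+}(\alpha,\mu)$, and let $\Delta_M=\prod_{\alpha\in R_M^+}(1-\alpha^{-1})$.

\begin{thm}\label{single}
The function $\Delta_M\Phi_M(\cdot,\Theta_\pi)$ extends continuously to $T(\R)$. Its value at $t\exp(x)$ is $0$ if $t$ is not admissible, and is otherwise
\[ (-1)^{q(G)+q(L_t)}\,d_t\sum_{w\in\Omega_\pi}\varepsilon(w)\sgn(\Lambda_w)\,(w\cdot\lambda)(t)\,\psi(g_c;x,\Lambda_w). \]
In particular, if $t$ is admissible and $\Delta_M(t)\neq0$, then
\begin{equation}\label{large}
\Phi_M(t,\Theta_\pi)=\frac{(-1)^{q(G)+q(L_t)}\,d_t}{\Delta_M(t)}\sum_{w}\varepsilon(w)\sgn(\Lambda_w)\,(w\cdot\lambda)(t),
\end{equation}
where $w$ runs over those elements of $\Omega_\pi$ for which every simple root of $wR^+\cap R_t$ is noncompact on $S$.
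\end{thm}

For split $T$, formula \eqref{spallone} gives $|\Phi_A(1,\Theta^E)|=|W|$. Our last result says that no normalized tempered character exceeds this value anywhere, even after summing absolute values over a packet. Write $D^G(\gm)=\prod_\alpha(1-\alpha(\gm))$ for the Weyl discriminant.

\begin{thm}\label{bound}
Let $G$ be any connected reductive group over $\R$, with absolute Weyl group $W$, and let $\Pi$ be a tempered $L$-packet of $G(\R)$. For every regular semisimple $\gm\in G(\R)$,
\[ \sum_{\pi\in\Pi}|D^G(\gm)|^{\half}\,|\Theta_\pi(\gm)|\le |W|. \]
For every split $G$ the constant $|W|$ is best possible.
\end{thm}

\bigskip

Here is how this relates to earlier work. Ta\"ibi \cite[\S3.3]{T} evaluates the stable function at the elements of finite order needed in the trace formula, so the case $x=0$ of Theorem \ref{stable} should be regarded as known. At regular elements the characters are determined by Harish-Chandra's constants. For these, stable or not, there are formulas with signs due to Herb \cite{H1,H2} and to Goresky, Kottwitz and MacPherson \cite{GKM}; see also \cite{EMR}. What Theorem \ref{stable} adds is the summation of the constants into the cancellation-free expression \eqref{phi}, and this is what makes Theorem \ref{bound} possible. That normalized tempered characters are bounded is due to Harish-Chandra.

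The idea of recovering individual constants from the stable constants of the systems $\Sigma^\kappa$ comes from Shelstad's endoscopy \cite{Sh}, as noted in the introduction of \cite{GKM}. We prove the version we need directly. The condition on $w$ in \eqref{large} is the usual largeness condition, applied to $L_t$. For $T$ split and $t=1$ it reflects the known relation between the leading term of a character, regular nilpotent orbits and Whittaker models; see \cite{BV} and \cite[\S4.8]{BP}.

\bigskip

The paper is arranged as follows. Section 2 collects notation for chambers and gradings. Section 3 determines the constants of a single discrete series. Theorems \ref{stable} and \ref{single} are proved in section 4, and Theorem \ref{bound} in section 5. These sections use two propositions about abstract root systems. They are proved in section 6, which depends only on section 2.

\section{Chambers and Gradings}

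Let $\Sigma$ be a reduced root system spanning a Euclidean space $X$, with $-1\in W(\Sigma)$. Let $Q$ be its root lattice, and put $q(\Sigma)=(|\Sigma^+|+\dim X)/2\in\ZZ$. A \emph{grading} is a homomorphism $Q\to\{\pm1\}$. For regular $x,\mu\in X$, let $\ell(x,\mu)$ be the number of root hyperplanes separating them. We have $\hgt_x(\kappa)=\half\sum_{(\delta,x)>0}(\kappa,\delta^\vee)$.

Let $\alpha\in\Sigma$, $Y=\alpha^\perp$ and $\Sigma_Y=\Sigma\cap Y$. The element $-s_\alpha$ fixes $\alpha$, so it lies in $W(\Sigma_Y)$. Hence $\Sigma_Y$ satisfies our hypotheses in $Y$. A base of $\Sigma_Y$ extends to a base of $\Sigma$, so its root lattice is $Q_Y=Q\cap Y$. The grading $z_\alpha(\kappa)=(-1)^{(\kappa,\alpha^\vee)}$ therefore has kernel $Q_Y\oplus\ZZ\alpha$. Write $i_\alpha\in\{1,2\}$ for its order.

The involution $\delta\mapsto -s_\alpha\delta=2\alpha-\delta$ of the set $\{\delta\in\Sigma:(\delta,\alpha^\vee)=2\}$ fixes only $\alpha$. Write $2m_\alpha+1$ for the size of this set, and put $\sigma_\alpha=(-1)^{m_\alpha+1}$.

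\bigskip

The stable discrete series constants $\bar c_\Sigma(x,\mu)$ are defined for regular $x,\mu\in X$. They have the following properties \cite[\S3]{GKM}.
\begin{itemize}
\item[(C1)] $\bar c_\Sigma=1$ if $X=0$.
\item[(C2)] $\bar c_\Sigma(x,\mu)$ depends only on the Weyl chambers of $x$ and $\mu$, and is invariant under the diagonal action of $W(\Sigma)$.
\item[(C3)] $\bar c_\Sigma(x,\mu)=0$ if $(x,\mu)>0$.
\item[(C4)] If $x,x'$ lie in adjacent chambers, and $y\in Y$ is an interior point of their common face, then $\bar c_\Sigma(x,\mu)+\bar c_\Sigma(x',\mu)=2\bar c_{\Sigma_Y}(y,\mu_Y)$.
\item[(C5)] $\bar c_\Sigma(\mu,x)=(-1)^{q(\Sigma)+\ell(x,\mu)}\,\bar c_\Sigma(x,\mu)$.
\end{itemize}
The last is the symmetry $d(w^{-1})=(-1)^{q(\Sigma)}\varepsilon(w)d(w)$ of \cite[Theorem 3.2]{GKM}.

\begin{lemma}
For each $\kappa\in Q$ we have $-1\in W(\Sigma^\kappa)$. In particular $\Sigma^\kappa$ spans $X$.
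\end{lemma}

\begin{proof}
The map $\xi\mapsto\kappa-\xi$ lies in the affine Weyl group $Q\rtimes W(\Sigma)$ and fixes $\kappa/2$. So it is a product of reflections in hyperplanes $(\xi,\delta^\vee)=k$, with $k\in\ZZ$, that pass through $\kappa/2$. The roots $\delta$ that occur lie in $\Sigma^\kappa$. Now take linear parts.
\end{proof}

Thus \eqref{psi} makes sense for any such $\Sigma$. For a grading $g$ and regular $x,\mu$ we also define
\begin{align*}
e_\Sigma(\kappa,x)&=(-1)^{\hgt_x(\kappa)+q(\Sigma)-q(\Sigma^\kappa)},\\
b_\Sigma(g;x,\mu)&=\Av_{\kappa\in Q/2Q}g(\kappa)\,e_\Sigma(\kappa,x)\,\bar c_{\Sigma^\kappa}(x,\mu).
\end{align*}
For $v\in W(\Sigma)$, replacing $\kappa$ by $v\kappa$ shows that
\begin{equation}\label{equiv}
b_\Sigma(g\circ v;x,\mu)=b_\Sigma(g;vx,v\mu),\qquad \psi(g\circ v;x,\mu)=\psi(g;x,v\mu).
\end{equation}
Orthogonality of the characters of $Q/2Q$ gives
\begin{equation}\label{orth}
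\sum_g\psi(g;x,\mu)=\varphi_\Sigma(x,\mu),\qquad
\psi(g;0,\mu)=\begin{cases}1&\text{if }g=(-1)^{\hgt_\mu},\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The Constants of a Single Discrete Series}

Fix $\pi\in\Pi_E$. It corresponds to an open $G(\R)$-orbit $\OO$ of Borel subgroups of $G_\CC$. Let $f$ be the characteristic function of $\OO$. We write $h\BB$ for the conjugate of a Borel subgroup $\BB$ by $h$. For $\BB\supseteq T$, let $\lambda_\BB$ be the $\BB$-highest weight of $E$, and let $\Lambda_\BB=(\lambda_\BB+\rho_\BB)|_\II$. Let $\Delta_\BB=\prod(1-\alpha^{-1})$, the product being over the roots of $\BB$. Then for regular $\gm\in T(\R)$,
\begin{equation}\label{HC}
(-1)^{q(G)}\Theta_\pi(\gm)=\sum_{\BB\supseteq T}n_T(\gm,\BB)\,\frac{\lambda_\BB(\gm)}{\Delta_\BB(\gm)}.
\end{equation}
The functions $n_T(\cdot,\BB)$ are defined and locally constant wherever no real root takes the value $1$. We use the following results of Harish-Chandra \cite{HC}; see also \cite[Chapters XI--XIII]{Kn}.
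\begin{itemize}
\item[(H1)] If $T$ is elliptic, then $n_T(\gm,\BB)=f(\BB)$.
\item[(H2)] $n_T(t\exp x,\BB)=0$ if $(\Lambda_\BB,x)>0$.
\item[(H3)] Let $x,x'$ lie in adjacent chambers for $R_t$, and let $y\in\alpha^\perp$ be an interior point of their common face. Take real root vectors with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. Put $c_\alpha=\exp\big(\frac{\pi i}{4}(X_\alpha+X_{-\alpha})\big)$ and $T'=c_\alpha Tc_\alpha^{-1}$. Then
\[ n_T(t\exp x,\BB)+n_T(t\exp x',\BB)=\sum_{\pm}n_{T'}(t\exp y,c_\alpha^{\pm1}\BB). \]
\end{itemize}
Property (H2) is temperedness. Property (H3) is the matching condition for the derivative of the Weyl numerator in the direction $\alpha^\vee$, combined with invariance under $s_\alpha$.

Recall that $c_\alpha^2$ represents $s_\alpha$, and that $c_\alpha^4=\alpha^\vee(-1)$. The space $\II$ attached to $T'$ is $Y=\alpha^\perp$. The root system attached to $(T',t)$ is carried by $c_\alpha^{\pm1}$ to $R_t\cap Y$, and $\Lambda_{c_\alpha^{\pm1}\BB}=(\Lambda_\BB)_Y$.

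\bigskip

Suppose that $t$ is admissible, and put $\Sigma=R_t$. The adjoint group $H$ of $L_t$ is split, and $H(\CC)$ acts on the $L_t(\CC)$-orbit of each $\BB\supseteq T$. Let $\bar T=\Hom(Q,\CC^\times)$ be the image of $T(\CC)$. Its $2$-torsion subgroup $\bar T[2]$ is the group of gradings.

Let $\theta$ be any Cartan involution of $H$ that acts on $\II$ by $-1$, and let $U\subset H(\CC)$ be the associated compact form. Since $-1\in W_t$, the involution $\theta$ is inner, and we regard it as an element of $U$. Its centralizer $K$ in $U$ is a maximal compact subgroup of $H(\R)$. We have $K=K^0\,\bar T[2]$, since $\bar T[2]$ is the centralizer of $\II$ in $K$. For a grading $g$ put
\[ U_g=\{u\in U:u^{-1}\theta u=g\},\qquad p(g,\BB)=\int_{U_g}f(u\BB)\,du. \]
If $U_g$ is not empty it is a coset of $K$, and $du$ is its invariant probability measure. If it is empty, we set $p(g,\BB)=0$.

\begin{prop}\label{const}
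Let $x\in\II$ be regular for $R_t$, and let $\BB\supseteq T$.
\begin{itemize}
\item[(i)] If $t$ is not admissible, then $n_T(t\exp x,\BB)=0$.
\item[(ii)] If $t$ is admissible and $U_g$ is empty, then $b_\Sigma(g;\cdot,\cdot)=0$.
\item[(iii)] If $t$ is admissible, then $n_T(t\exp x,\BB)=\sum_g p(g,\BB)\,b_\Sigma(g;x,\Lambda_\BB)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\dim\II$. The case $\II=0$ is (H1), so let $\II\neq0$. Then $T$ has a real root, and so $\Lambda_\BB\ne0$. By (H2) and (C3), each function of $x$ in the statement vanishes wherever $x$ pairs positively with the weight, hence on at least one chamber. A function on chambers that vanishes on one of them, and changes sign across every wall, is zero. So it suffices to prove each identity after summing over a pair $x,x'$ as in (H3).

If $-1_Y$ lies in the Weyl group of $R_t\cap Y$, then multiplying by $s_\alpha$ shows that $t$ is admissible for $T$. So (i) follows from (H3) and induction.

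\bigskip

Now let $t$ be admissible. Choose the root vectors so that $\theta X_\alpha=-X_{-\alpha}$. Then $c_\alpha\in U$ and $\theta c_\alpha\theta^{-1}=c_\alpha^{-1}$. Let $J$ be the centralizer of $\alpha^\vee$ in $H(\CC)$, a Levi subgroup with root system $\Sigma_Y$. Put
\[ \theta_\pm=c_\alpha^{\mp1}\,\theta\,c_\alpha^{\pm1}=c_\alpha^{\mp2}\,\theta. \]
These involutions normalize $\bar T$ and act on it as $-s_\alpha$, so they lie in $J$. We have $\theta_-=z_\alpha\theta_+$, and $z_\alpha=\alpha^\vee(-1)$ is central in $J$. A computation in $\mathfrak{sl}_2$ gives $\theta_+X_\alpha=-X_\alpha$.

For a grading $g'$ of $\Sigma_Y$ put
\begin{align*}
U'_{g'}&=\{u\in U\cap J: u^{-1}\theta_+u\in\bar T,\ (u^{-1}\theta_+u)|_{Q_Y}=g'\},\\
\mathcal E(g')&=\{g\in\bar T[2]:g|_{Q_Y}=g',\ g(\alpha)=\sigma_\alpha\}.
\end{align*}
The first set is unchanged if $\theta_+$ is replaced by $\theta_-$. The group attached to $(T',t)$ has image $c_\alpha^{\pm1}Jc_\alpha^{\mp1}$ in $H$, and $\theta$ induces a Cartan involution of its adjoint group which is $-1$ on $Y$. Thus $c_\alpha^{\pm1}U'_{g'}c_\alpha^{\mp1}$ is the preimage of the set that plays the role of $U_{g'}$ for $T'$. By (H3) and induction,
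\begin{equation}\label{left}
n_T(t\exp x,\BB)+n_T(t\exp x',\BB)=\sum_{g':\,U'_{g'}\ne\emptyset}I_{g'}(f)\,b_{\Sigma_Y}(g';y,(\Lambda_\BB)_Y),
\end{equation}
where
\[ I_{g'}(f)=\int_{U'_{g'}}\big(f(c_\alpha u\BB)+f(c_\alpha^{-1}u\BB)\big)\,du. \]

Let $u\in U'_{g'}$ and put $g_\pm=u^{-1}\theta_\pm u$, so that $c_\alpha^{\pm1}u\in U_{g_\pm}$. We claim that
\begin{equation}\label{claim}
\mathcal E(g')=\{g_+,g_-\}.
\end{equation}
The sum of the root spaces with $(\delta,\alpha^\vee)=2$ is a $J$-module. On it $\theta_+$ negates $X_\alpha$ and exchanges the other root spaces in $m_\alpha$ pairs, so its determinant is $\sigma_\alpha$. The roots involved add up to $(2m_\alpha+1)\alpha$, so the conjugate element $g_+$ has determinant $g_+(\alpha)$. Hence $g_+\in\mathcal E(g')$. Two gradings agree on $Q_Y\oplus\ZZ\alpha$ exactly when their ratio is $1$ or $z_\alpha$. Since $g_-=z_\alpha g_+$, this proves \eqref{claim}.

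Suppose that $b_\Sigma(g;x,\mu)+b_\Sigma(g;x',\mu)\ne0$. By Proposition \ref{wall}(i) below and induction, $g\in\mathcal E(g')$ for some $g'$ with $U'_{g'}\neq\emptyset$. Then $U_g\ne\emptyset$ by \eqref{claim}. This proves (ii).

\bigskip

For $a\in\bar T[2]$ we have $ac_\alpha a^{-1}=c_\alpha^{a(\alpha)}$, and so $a\theta_+a^{-1}\in\{\theta_+,\theta_-\}$. Conjugation by $a$ therefore preserves $U'_{g'}$ and its measure. Since $a\BB=\BB$, the integral $I_{g'}(f)$ is unchanged when $f$ is replaced by $f(a\,\cdot)$. So we may replace $f$ by its average over $\bar T[2]$. As $f$ is $K^0$-invariant, this is also its average over $K$. By \eqref{claim} we get
\[ I_{g'}(f)=p(g_+,\BB)+p(g_-,\BB)=\frac{2}{i_\alpha}\sum_{g\in\mathcal E(g')}p(g,\BB). \]
Insert this in \eqref{left}. The condition $U'_{g'}\neq\emptyset$ may then be dropped, by (ii) for $T'$. By Proposition \ref{wall}(i), the result is the sum of the values at $x$ and $x'$ of the right side of (iii).
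\end{proof}

\bigskip

We now turn the integrals into finite sums. Some $U_g$ is nonempty, because $\theta$ is conjugate into the maximal torus $U\cap\bar T$ of $U$. For $c\in U_g$ the torus $c(U\cap\bar T)c^{-1}$ lies in $K$. So $S=cTc^{-1}$ is an elliptic maximal torus defined over $\R$, and $g_c=g$. Any $c$ as in the introduction can be brought to this form by multiplying on the left by $L_t(\R)$ and on the right by $T(\CC)$. This changes neither $g_c$ nor $\Omega_\pi=\{w\in W:f(cwB)=1\}$.

Fix such a $c$. The gradings with $U_g\neq\emptyset$ are the $d_t$ gradings $g_c\circ v$ with $v\in W_t$, and $cv\in U_{g_c\circ v}$. The normalizer of $S$ in $K$ meets every component of $K$. Transported by $c$, it induces on $T$ exactly the stabilizer of $g_c$ in $W_t$. So $p(g_c\circ v,\BB)$ is the average of $f(cv'v\BB)$ over $v'$ in this stabilizer. With \eqref{equiv}, Proposition \ref{const}(iii) becomes
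\begin{equation}\label{finite}
n_T(t\exp x,\BB)=d_t\Av_{v\in W_t}f(cv\BB)\,b_\Sigma(g_c;vx,v\Lambda_\BB).
\end{equation}

\section{Formulas for $\Phi_M(\gm,\Theta_\pi)$ and $\Phi_M(\gm,\Theta^E)$}

By Proposition \ref{const}(i), the characters vanish on the components of $T(\R)$ where $t$ is not admissible. So let $t$ be admissible, and suppose first that $\gm=t\exp(x)$ is regular.

Let $R_N$ be the set of roots in $N$, and let $\Delta_P=\prod_{\alpha\in R_N}(1-\alpha^{-1})$. Then $\Delta_B=\Delta_M\Delta_P$ and $|D^G_M(\gm)|^{\half}=e^{\rho(x)}|\Delta_P(\gm)|$. The nonreal roots in $R_N$ come in conjugate pairs, and the real roots outside $R_t$ are negative at $\gm$. So $\Delta_P(\gm)$ is real, with sign $\sgn(x)$. Also $\lambda_{wB}/\Delta_{wB}=\varepsilon(w)\,(w\cdot\lambda)/\Delta_B$. Thus \eqref{HC} gives
\[ (-1)^{q(G)}\Delta_M(\gm)\Phi_M(\gm,\Theta_\pi)=\sgn(x)\sum_{w\in W}\varepsilon(w)\,(w\cdot\lambda)(t)\,n_T(\gm,wB)\,e^{(\Lambda_w,x)}. \]

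For $v\in W_t$ we have $\Lambda_{vw}=v\Lambda_w$. We also have $(vw\cdot\lambda)(t)=(w\cdot\lambda)(t)$, since the two weights differ by an element of $Q$. Substitute \eqref{finite}, and take $vw$ as the new variable $w$. The right side becomes
\[ d_t\sum_{w\in\Omega_\pi}\varepsilon(w)\,(w\cdot\lambda)(t)\Av_{v\in W_t}\sgn(vx)\,b_\Sigma(g_c;vx,\Lambda_w)\,e^{(\Lambda_w,vx)}. \]
Since $\sgn(x)\sgn(\mu)=(-1)^{\ell(x,\mu)}$, Proposition \ref{wall}(ii) below evaluates the average as $(-1)^{q(L_t)}\sgn(\Lambda_w)\,\psi(g_c;x,\Lambda_w)$.

This is the formula of Theorem \ref{single} for regular $\gm$. It is continuous on the whole component of $T(\R)$, in which the regular elements are dense, so it gives the continuous extension. Finally, $g_c=(-1)^{\hgt_{\Lambda_w}}$ exactly when every simple root of $wR^+\cap R_t$ is noncompact. So \eqref{large} follows from \eqref{orth}. This proves Theorem \ref{single}.

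\bigskip

By Propositions \ref{const}(ii) and \ref{wall}(ii), $\psi(g;\cdot,\cdot)=0$ unless $g$ is in the orbit of $g_c$. Hence \eqref{equiv} and \eqref{orth} give
\begin{equation}\label{total}
d_t\sum_{v\in W_t}\psi(g_c;x,v\mu)=|W_t|\,\varphi_{R_t}(x,\mu).
\end{equation}

Sum Theorem \ref{single} over $\pi\in\Pi_E$, so that $w$ runs over $W$. The groups $W_t$ and $W_M$ are generated by mutually orthogonal sets of roots. So each $w$ is uniquely $vw_M\omega$, with $v\in W_t$, $w_M\in W_M$ and $\omega\in W^{tM}$. Then $\Lambda_w=v\Lambda_\omega$ and $\varepsilon(w)\sgn(\Lambda_w)=\varepsilon(w_M)\varepsilon(\omega)$. The sum over $v$ is given by \eqref{total}. Since $W_M$ fixes $\rho-\rho_M$, the Weyl character formula gives
\[ \sum_{w_M\in W_M}\varepsilon(w_M)\,(w_M\omega\cdot\lambda)(t)=\Delta_M(t)\tr(t;V^M_{\omega\cdot\lambda}). \]
Cancelling $\Delta_M(t)=\Delta_M(\gm)$ proves Theorem \ref{stable} for regular $\gm$, and hence for all $\gm$.

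\bigskip

Consider the case of a split torus. Theorem \ref{stable} gives
\[ \Phi_A(\exp x,\Theta^E)=(-1)^{q(G)}\,|W|\,\varphi_R(x,\Lambda_1),\qquad x\in\II. \]
So this function is $(-1)^{q(G)}|W|$ times the Fourier transform of a probability measure.

For example, let $G=\mathrm{Sp}_4$, $\lambda+\rho=(\mu_1,\mu_2)$ and $x_1\ge x_2\ge0$. Two of the four systems $\Sigma^\kappa$ equal $R$, and the other two consist of the short roots. With the values of $\varphi$ listed in section 6, Theorem \ref{single} gives
\[ e^{-\mu_2x_1-\mu_1x_2}-e^{-\mu_1x_1-\mu_2x_2} \]
for the holomorphic and antiholomorphic discrete series, and
\[ e^{-\mu_2x_1-\mu_1x_2}+e^{-\mu_1x_1-\mu_2x_2}+2e^{-\mu_1x_1+\mu_2x_2} \]
for each of the two large ones. At $x=0$ the value $|W|=8$ splits as $0+0+4+4$.

\section{A Bound for Tempered Packets}

\begin{lemma}\label{positive}
We have $\psi(g_c;x,\mu)\ge0$ for all $x$ and all regular $\mu$.
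\end{lemma}

\begin{proof}
Apply Theorem \ref{single} to the split adjoint group $H$, its split torus, and $t=1$. Here $\varepsilon(w)\sgn(\Lambda_w)=1$. The real Weyl group of $S$ fixes $g_c$, so by \eqref{equiv} all terms of the sum are equal. Thus $|D^H(\exp x)|^{\half}\Theta_\pi(\exp x)$ is a positive multiple of $\psi(g_c;x,\Lambda_w)$, for any $w\in\Omega_\pi$.

Osborne's conjecture, proved by Hecht and Schmid \cite[\S\S2--3]{HS}, identifies the character of a Harish-Chandra module on the negative chamber of $\exp\II$ with the character of its Jacquet module. The latter is a convergent series $\sum_\nu m_\nu e^{\nu}$, where $m_\nu\geq 0$ is the dimension of a generalized weight space. In our case the weights $\nu$ are real, because the infinitesimal character is. By Weyl invariance, $\Theta_\pi(\exp x)\ge0$ for all regular $x$.

This proves the lemma for all $\mu=w(\lambda+\rho)$, where $w\in W(\Sigma)$ and $\lambda$ is a dominant weight of $H$. The rays through these $\mu$ are dense. By Proposition \ref{wall}(ii), for regular $x$ the function $\psi(g_c;x,\mu)$ is continuous in $\mu$ on each chamber, and $\psi(g_c;x,s\mu)=\psi(g_c;sx,\mu)$ for $s>0$. The lemma follows for regular $x$, and then for all $x$ by continuity.
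\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
First let $G$ be semisimple and simply connected, with discrete series. Then $|(w\cdot\lambda)(t)|=1$, and $|D^G|^{\half}=|\Delta_M|\,|D^G_M|^{\half}$ on $T(\R)$. We may assume that $t$ is admissible. Theorem \ref{single}, Lemma \ref{positive} and \eqref{total} give
\begin{equation}\label{ds}
\begin{split}
\sum_{\pi\in\Pi_E}|D^G(\gm)|^{\half}|\Theta_\pi(\gm)|&\le d_t\sum_{w\in W}\psi(g_c;x,\Lambda_w)\\
&=|W_t|\sum_{w\in W_t\backslash W}\varphi_{R_t}(x,\Lambda_w)\le|W|.
\end{split}
\end{equation}

Next let $\lambda$ be an integral weight with $\lambda+\rho$ dominant but possibly singular. The limit of discrete series character $\Theta(\OO,\lambda)$, which may be zero, is given by \eqref{HC} with the same constants $n_T$ as in the regular case \cite[Chapter XII]{Kn}. So the computation of section 4 applies to it. The only change is that $\sgn(\Lambda_w)$ and $\psi(g_c;x,\Lambda_w)$ are replaced by their limits as $\lambda+\rho$ is approached from the open dominant chamber. These limits exist by Proposition \ref{wall}(ii). Lemma \ref{positive} and \eqref{total} hold for all regular $\mu$, so \eqref{ds} passes to the limit:
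\begin{equation}\label{limits}
\sum_{\OO}|D^G(\gm)|^{\half}\,|\Theta(\OO,\lambda)(\gm)|\le|W|.
\end{equation}

Now let $G$ be reductive with discrete series, and let $Z$ be its center. Consider a limit of discrete series, or a discrete series, attached to an orbit $\OO$, a weight $\lambda$ of $G_{\mathrm{sc}}$, and a unitary central character $\zeta$. It is induced from $Z(\R)\cdot\operatorname{im}G_{\mathrm{sc}}(\R)$, and its character vanishes off this normal subgroup. At $z\gm'$ the character is $\zeta(z)\sum_{\OO'}\Theta(\OO',\lambda)(\gm')$, summed over the $G_{\mathrm{sc}}(\R)$-orbits $\OO'\subseteq\OO$. So \eqref{limits} holds for $G$ too.

Finally let $G$ and $\Pi$ be arbitrary. We use Shelstad's description of $\Pi$ (\cite[\S4.3]{Sh}, reviewed in \cite[\S5.6]{Ka}). There are a cuspidal Levi subgroup $M_1$, and a family $(\sigma_\OO)$ of representations of $M_1(\R)$ as in the last paragraph with fixed $\lambda$ and $\zeta$, such that the nonzero $\Ind\sigma_\OO$ are irreducible and make up $\Pi$. If $\gm\in T(\R)$ is regular, the induced character formula says that
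\[ |D^G(\gm)|^{\half}\Theta_{\Ind\sigma}(\gm)=\sum_h|D^{M_1}(h^{-1}\gm h)|^{\half}\,\Theta_\sigma(h^{-1}\gm h), \]
where $h$ runs over the cosets in $G(\R)/M_1(\R)$ with $h^{-1}Th\subseteq M_1$. These cosets inject into the set of fixed points of $T$ on $G(\CC)/M_1(\CC)$, which has $|W|/|W_{M_1}|$ elements. Applying \eqref{limits} for $M_1$ to each coset gives the bound.

If $G$ is split, the representation unitarily induced from the trivial character of a Borel subgroup is irreducible and tempered. By the formula above, its normalized character equals $|W|$ on the split torus. So the constant cannot be lowered.
\end{proof}

When $G$ is split, \eqref{spallone} shows that the supremum is also exactly $|W|$ for each discrete series packet. We do not determine the best constant for each nonsplit group. For the compact form of $\mathrm{Sp}_{2n}$ the Weyl numerator is $\det(2i\sin(l_j\vartheta_k))$. By Kronecker's theorem the best constant is then $2^n$ times the largest determinant of an $n\times n$ matrix with entries in $[-1,1]$. So that question contains Hadamard's maximal determinant problem.

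\section{Sums of Discrete Series Constants}

We return to the setting of section 2, and now write $W$ for $W(\Sigma)$. The first proposition comes from regarding the sum of the constants as a function of $\mu$ rather than $x$. It then solves a Dirichlet problem in a Weyl chamber, with boundary values of the same kind in lower rank.

\begin{prop}\label{brown}
For regular $x,\mu\in X$,
\[ \Av_{w\in W}\bar c_\Sigma(\mu,wx)\,e^{(\mu,wx)}=\varphi_\Sigma(x,\mu). \]
\end{prop}

\begin{proof}
We use induction on $\dim X$. The case $X=0$ is (C1). Let $C$ be the chamber containing $\mu$, and put
\[ F(\nu)=\Av_{w\in W}\bar c_\Sigma(\mu,wx)\,e^{(\nu,wx)},\qquad\nu\in X. \]
By (C2) and (C3), each exponent with a nonzero coefficient is nonpositive on $\bar C$. So $F$ is bounded on $\bar C$. Its Laplacian is $|x|^2F$.

Let $\beta_s$ be Brownian motion started at $\mu$. By It\^o's formula, $e^{-s|x|^2/2}F(\beta_s)$, stopped at the exit time $\tau_1$ from $C$, is a bounded martingale. Since $C$ lies in a half-space, $\tau_1$ is almost surely finite. Hence
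\begin{equation}\label{stop}
F(\mu)=\EE\big[e^{-\tau_1|x|^2/2}F(\beta_{\tau_1})\big].
\end{equation}

Almost surely the motion avoids the intersections of two root hyperplanes, as these have codimension two. So $\nu=\beta_{\tau_1}$ lies on just one root hyperplane $Y=\alpha^\perp$. In particular $\nu$ is regular for $\Sigma_Y$, which shows that \eqref{phi} is well defined. The terms of $F(\nu)$ for $w$ and $s_\alpha w$ have the same exponential. By (C2) and (C4),
\[ \bar c_\Sigma(\mu,wx)+\bar c_\Sigma(\mu,s_\alpha wx)=2\bar c_{\Sigma_Y}(\nu,(wx)_Y). \]
An average over $W$ is unchanged by a further average over $W(\Sigma_Y)$. So the induction hypothesis gives
\[ F(\nu)=\Av_{w\in W}\bar c_{\Sigma_Y}(\nu,(wx)_Y)\,e^{(\nu,wx)}=\Av_{w\in W}\EE\big[e^{-\VV_\nu((wx)_Y)/2}\big], \]
where $\VV_\nu$ is formed in $Y$. Insert this in \eqref{stop}, and use $\VV_\mu(wx)=\tau_1|x|^2+\VV_\nu((wx)_Y)$.
\end{proof}

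Letting $x$ tend to $0$ gives $\sum_w\bar c_\Sigma(\mu,wx)=|W|$. With (C5), this recovers \cite[Proposition 1]{Sp}.

One also gets a finite expression for $\varphi_\Sigma$ that is free of discrete series constants. Herb's theorem \cite[Theorem 4.2]{H2} states that $\bar c_\Sigma(\mu,x)=\sum_\Psi\epsilon_\mu(\Psi)\,\bar c_\Psi(\mu,x)$. The sum is over the two-structures $\Psi\subseteq\Sigma$, which are products of systems of types $A_1$ and $B_2$. The sign $\epsilon_\mu(\Psi)$ is Herb's, taken relative to the roots positive on $\mu$. By Proposition \ref{brown} and continuity, for all $x\in X$,
\begin{equation}\label{twostr}
\varphi_\Sigma(x,\mu)=\sum_\Psi\epsilon_\mu(\Psi)\Av_{w\in W}\varphi_\Psi(wx,\mu).
\end{equation}
The same proposition shows that $\varphi_\Psi$ is the product of the functions of the simple factors of $\Psi$. These are Weyl invariant in each variable, and are given by
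\[ \varphi_{A_1}(x,\mu)=e^{-|(x,\mu)|},\qquad \varphi_{B_2}(x,\mu)=\tfrac12\big(e^{-\mu_2x_1-\mu_1x_2}+e^{-\mu_1x_1+\mu_2x_2}\big), \]
the latter for $x_1\ge x_2\ge0$ and $\mu_1>\mu_2>0$. Formula \eqref{twostr} is not used in the proofs of the theorems.

\begin{prop}\label{wall}
Let $g$ be a grading, and let $\mu$ be regular.
\begin{itemize}
\item[(i)] Let $x,x'$ and $y\in Y=\alpha^\perp$ be as in {\rm(C4)}. Then
\[ b_\Sigma(g;x,\mu)+b_\Sigma(g;x',\mu)=\begin{cases}\dfrac{2}{i_\alpha}\,b_{\Sigma_Y}(g|_{Q_Y};y,\mu_Y)&\text{if }g(\alpha)=\sigma_\alpha,\\[2mm]0&\text{otherwise.}\end{cases} \]
\item[(ii)] For regular $x$,
\[ \Av_{v\in W}(-1)^{q(\Sigma)+\ell(vx,\mu)}\,b_\Sigma(g;vx,\mu)\,e^{(\mu,vx)}=\psi(g;x,\mu). \]
\end{itemize}
\end{prop}

\begin{proof}
For (i) we may assume that $(\alpha,x)>0$, so that $\alpha$ is simple for the chamber of $x$. We first show that
\begin{equation}\label{sign}
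e_\Sigma(\kappa_0+k\alpha,x)=\sigma_\alpha^k\,e_{\Sigma_Y}(\kappa_0,y),\qquad\kappa_0\in Q_Y,\ k\in\ZZ.
\end{equation}
Put $\kappa=\kappa_0+k\alpha$. Let $\DD$ be the set of roots $\delta\ne\alpha$ with $(\delta,x)>0$ and $(\delta,\alpha)>0$. The roots positive on $x$ are $\alpha$, the roots of $\Sigma_Y$ positive on $y$, and the roots in $\DD$ and $s_\alpha\DD$. Hence
\[ \hgt_x(\kappa)=k+\hgt_y(\kappa_0)+\sum_{\delta\in\DD}(\kappa_0,\delta^\vee). \]
Next, $q(\Sigma)-q(\Sigma^\kappa)$ is half the number of positive roots $\delta$ with $(\kappa,\delta^\vee)$ odd. This parity is the same for $\delta$ and $s_\alpha\delta$, because $(\kappa,\alpha^\vee)$ is even. Hence
\[ q(\Sigma)-q(\Sigma^\kappa)\equiv q(\Sigma_Y)-q(\Sigma_Y^{\kappa_0})+\sum_{\delta\in\DD}(\kappa,\delta^\vee)\pmod 2. \]
Adding the two, we see that \eqref{sign} follows from the congruence $\sum_\DD(\alpha,\delta^\vee)\equiv m_\alpha\pmod 2$.

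To prove it, let $h$ be the Coxeter number of the simple factor containing $\alpha$. It is even, since $-1\in W$. By Schur's lemma, the squared cosines of the angles between $\alpha$ and all the roots add up to $h$. That is, $\sum_{\delta\in\Sigma}(\alpha,\delta^\vee)(\delta,\alpha^\vee)=4h$. The roots $\pm\alpha$ contribute $8$, and the four sets $\pm\DD,\pm s_\alpha\DD$ contribute equally. So
\[ \sum_{\delta\in\DD}(\alpha,\delta^\vee)(\delta,\alpha^\vee)=h-2\equiv0\pmod 2. \]
Exactly $m_\alpha$ roots in $\DD$ have $(\delta,\alpha^\vee)=2$, and for these $(\alpha,\delta^\vee)=1$. For the other roots in $\DD$, the integer $(\delta,\alpha^\vee)$ is odd. This gives the congruence, and so \eqref{sign}.

\bigskip

We have $e_\Sigma(\kappa,x')=z_\alpha(\kappa)e_\Sigma(\kappa,x)$ for all $\kappa\in Q$. If $z_\alpha(\kappa)=-1$, then $x$ and $x'$ lie in the same chamber for $\Sigma^\kappa$, and the two terms indexed by $\kappa$ cancel. The remaining $\kappa$ form the subgroup $Q_Y\oplus\ZZ\alpha$, of index $i_\alpha$. For these, $\alpha\in\Sigma^\kappa$ and $\Sigma^\kappa\cap Y=\Sigma_Y^{\kappa_0}$. By (C4) and \eqref{sign}, the left side of (i) is
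\[ \frac{2}{i_\alpha}\ \Av_{k\in\ZZ/2\ZZ}\big(g(\alpha)\sigma_\alpha\big)^k\Av_{\kappa_0\in Q_Y/2Q_Y}g(\kappa_0)\,e_{\Sigma_Y}(\kappa_0,y)\,\bar c_{\Sigma_Y^{\kappa_0}}(y,\mu_Y). \]
This proves (i).

\bigskip

For (ii), note that $\hgt_x(\kappa)-\hgt_\mu(\kappa)$ is the sum of $(\kappa,\delta^\vee)$ over the roots $\delta$ positive on $x$ and negative on $\mu$. Modulo $2$, it counts the separating hyperplanes that do not belong to $\Sigma^\kappa$. So (C5) for $\Sigma^\kappa$ gives
\[ (-1)^{q(\Sigma)+\ell(x,\mu)}\,e_\Sigma(\kappa,x)\,\bar c_{\Sigma^\kappa}(x,\mu)=(-1)^{\hgt_\mu(\kappa)}\,\bar c_{\Sigma^\kappa}(\mu,x). \]
Replace $x$ by $vx$, multiply by $g(\kappa)e^{(\mu,vx)}$, and average over $v$ and $\kappa$. Proposition \ref{brown} for $\Sigma^\kappa$, applied on each coset $W(\Sigma^\kappa)v$, turns the right side into \eqref{psi}.
\end{proof}

\end{document}
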